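\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\bf M}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A Direct Proof of the Mass Bounds for Curvature Varifolds with Orthogonal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwert and M\"uller proved that in a domain without orthogonal slices,
the $L^p$ curvature energy controls the area of all surfaces and curvature
varifolds which meet the boundary orthogonally. They argue by contradiction,
after classifying the varifolds of zero curvature. We give a direct proof of
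about one page, by inserting finitely many explicit vector fields into the
definition of curvature. Their estimate near the boundary comes out of the
same argument. We also give short proofs of their classification, of their
estimate in the case of disk-type slices, and of their existence theorem
for minimizers.
\end{abstract}

\section{Introduction}

Let $\Omega \subset \R^n$ be a bounded domain with $C^2$ boundary $S$ and
interior unit normal $\nu^S$, and let $1 \leq m < n$. Following Kuwert and
M\"uller \cite{KM24}, we write ${\bf S}^m_\perp(\Omega)$ for the set of
compact $m$-dimensional $C^1$ immersions $\Sigma \hookrightarrow \overline\Omega$,
of class $C^2$ away from $\partial\Sigma$, such that $\partial\Sigma$ is
mapped to $S$ and $\nu^S \in T\Sigma$ along $\partial\Sigma$. The question is
whether the area of $\Sigma$ can be estimated by an integral of the second
fundamental form $A_\Sigma$. Flat members of the class are an evident obstruction.

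\begin{definition}[Orthogonal Slices]
Let $L = x_0+P$ be an affine $m$-plane, and take interiors and boundaries
relative to $L$. An orthogonal $m$-slice of $\Omega$ in $L$ is a nonempty
component $\Delta$ of ${\rm int}(\overline\Omega \cap L)$ such that
$\nu^S(x) \in P$ at every $x \in \partial\Delta$.
\end{definition}

The main theorem of \cite{KM24} says that there is no other obstruction.
We state it together with its variant near the boundary (Theorems 1 and 2
there). Let $U^+_\varrho(S)$ be the image of $S \times [0,\varrho)$ under
$(x,r) \mapsto x + r\nu^S(x)$, and let $\varrho_S$ be the supremum of the
$\varrho$ for which this parametrization is a diffeomorphism.

\begin{theorem}[Mass Bounds]\label{thmmass}
Let $1 \leq p < \infty$. If $\Omega$ has no orthogonal $m$-slice, then all
$\Sigma \in {\bf S}^m_\perp(\Omega)$ satisfy, with $C = C(m,p,\Omega)$,
\begin{eqnarray}
\label{eqarea}
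|\Sigma| + |\partial\Sigma| & \leq & C \int_\Sigma |A_\Sigma|^p\,d\mu_\Sigma,\\
\label{eqchi}
|\chi(\Sigma)| & \leq & C \int_\Sigma |A_\Sigma|^2\,d\mu_\Sigma
\quad \mbox{ if } m = p = 2.
\end{eqnarray}
For arbitrary $\Omega$ and $0 < \delta < \varrho_S$, both estimates hold for
the surfaces contained in $\overline{U^+_\delta(S)}$, with $C$ depending
also on $\delta$.
\end{theorem}

Inequalities of this kind have usually been proved by contradiction. One
divides a sequence of counterexamples by their masses, passes to a varifold
limit, and shows that the limit cannot exist. White \cite{Whi09} used this
scheme for the mean curvature and Mondino \cite{Mon14} for the second
fundamental form; see Bangert and Kuwert \cite{BK19} for a sharper result in
dimension two. In \cite{KM24} the limit is excluded by a structure theorem,
whose proof involves two disintegrations, constancy lemmas in the interior
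and at tangential boundary points, and a dichotomy for the support. The
recent work of Kuwert and Zhang \cite{KZ26} on surfaces with prescribed
boundary also proceeds by compactness and a structure theorem.

Our proof is direct, and works in the weak class of \cite{KM24}, which is
modeled on the curvature varifolds of Hutchinson \cite{Hut86} and Mantegazza
\cite{Man96}. We regard planes $P \in G(m,n)$ as orthogonal projections in
$\R^{n\times n}$, and introduce the compact set
$$
Z = \{(x,P) \in S \times G(m,n): \nu^S(x) \in P\}.
$$
The $(m-1)$-varifolds in $S$ are identified with the Radon measures on $Z$,
by means of the homeomorphism $(x,Q) \mapsto (x,\R\nu^S(x) \oplus Q)$.

\begin{definition}[Orthogonal Boundary]
A Radon measure $V$ on $\overline\Omega \times G(m,n)$ belongs to
${\bf CV}^m_\perp(\Omega)$, with curvature $B \in L^1(V)$ and boundary
$\Gamma$, if $\Gamma$ is a Radon measure on $Z$ and
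\begin{equation}\label{eqdef}
\int \big(\dv_P\phi + D_P\phi\cdot B + \langle \tr B,\phi\rangle\big)\,dV
= -\int_Z \langle \nu^S,\phi\rangle\,d\Gamma
\end{equation}
for every $\phi \in C^1(\R^n \times \R^{n\times n},\R^n)$.
\end{definition}

Here $B(x,P)$ is an $\R^n$-valued bilinear form on $\R^n$, and with
$B_i = B(e_i,\cdot) \in \R^{n\times n}$,
$$
\dv_P\phi = \langle D_x\phi,P\rangle, \qquad
D_P\phi\cdot B = \sum_i \langle D_P\phi[B_i],e_i\rangle, \qquad
\tr B = \sum_i B_ie_i.
$$
The total mass of a measure is denoted by $\M$.

\begin{theorem}[Varifold Bounds]\label{thmvarifold}
Let $K \subset \overline\Omega$ be a compact set which contains no orthogonal
$m$-slice. There is a constant $C = C(m,\Omega,K)$ such that every
$V \in {\bf CV}^m_\perp(\Omega)$ supported in $K \times G(m,n)$ satisfies
\begin{equation}\label{eqmain}
\M(V) + \M(\Gamma) \leq C^p\,\|B\|^p_{L^p(V)} \quad \mbox{ for all } p \in [1,\infty).
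\end{equation}
\end{theorem}

The case $K = \overline\Omega$ is Theorem 4 of \cite{KM24}. Indeed, the infimum
$\varkappa^{m,p}(\Omega)$ of $\|B\|^p_{L^p(V)}$ among varifolds of unit mass
is then at least $C^{-p}$, and comparing with $V/\M(V)$ gives
$\M(V) \leq \|B\|^p_{L^p(V)}/\varkappa^{m,p}(\Omega)$.

The idea is to slide a bump function along the planes $P$. As long as the bump
avoids $Z$, its integral changes by at most $C\|B\|_{L^1(V)}$. In the absence of
orthogonal slices it can be moved out of $K$, where the integral is zero.
This controls the mass away from $Z$, and one more test field takes care of
the rest. No limit of varifolds is taken, and no disintegration, constancy
theorem or classification is used.

The proof is given in Section 3. It is independent of Sections 4 and 5, where we
derive the classification and the next two results, which are Theorems 3 and 5
of \cite{KM24}.

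\begin{theorem}[Disk-Type Slices]\label{thmdisk}
If each orthogonal $2$-slice of $\Omega$ is a topological disk, then all
$\Sigma \in {\bf S}^2_\perp(\Omega)$ satisfy
$$
|\Sigma| + |\partial\Sigma| + |\chi(\Sigma)| \leq
C(\Omega)\Big(\int_\Sigma |A_\Sigma|^2\,d\mu_\Sigma + \chi(\Sigma)^+\Big).
$$
\end{theorem}

\begin{theorem}[Existence of Minimizers]\label{thmexist}
If $\Omega$ is of class $C^3$, then $\|B\|^2_{L^2(V)}$ has a minimum on the
set of nonzero, integer rectifiable $V \in {\bf CV}^2_\perp(\Omega)$.
\end{theorem}

\section{Preliminaries}

We fix $d \in C^2(\R^n)$ which near $S$ equals the signed distance from $S$,
positive in $\Omega$. On $S$ we then have $\nabla d = \nu^S$, and
$h^S = -D^2d|_{TS}$ is the second fundamental form. For an affine $m$-plane
$L$ parallel to $P$ we put $Z_L = \{x \in L: (x,P) \in Z\}$.

\begin{lemma}[slices]\label{lemslice}
Any component $D$ of $L \setminus Z_L$ which lies in $\overline\Omega$ is an
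orthogonal slice.
\end{lemma}

\begin{proof}
Let $I = {\rm int}(\overline\Omega \cap L)$. If $x \in Z_L$, then
$x - t\nu^S(x) \in L \setminus \overline\Omega$ for small $t > 0$, so
$x \notin I$. As $D$ is open in $L$, we have $D \subset I \subset L \setminus Z_L$.
Hence $D$ is also a component of $I$, and $\partial D \subset Z_L$.
\end{proof}

\begin{remark}\label{rmkslice}
At $x \in Z_L$ the function $d|_L$ has gradient $\nu^S(x) \neq 0$. Thus $S$ cuts
a suitable neighborhood of $x$ in $L$ along a $C^2$ hypersurface into two
connected pieces, one in $\Omega$ and one outside $\overline\Omega$. It follows
that $Z_L$ is ${\cal H}^m$-null and that orthogonal slices are $C^2$ domains
in $L$ with interior normal $\nu^S$. As $Z_L$ is compact, $L$ contains only
finitely many of them, and their closures are disjoint.
\end{remark}

Next we recall from \cite{Hut86,Man96,KM24} why surfaces satisfy \eqref{eqdef}.
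Let $\Sigma \in {\bf S}^m_\perp(\Omega)$ with $A_\Sigma \in L^1$, and put
$P(x) = T_x\Sigma$ and $B(v,w) = (D_{Pv}P)w$. Then $|B|^2 = 2|A_\Sigma|^2$, and
$\tr B$ is the mean curvature vector. For $X(x) = \phi(x,P(x))$ the chain rule
shows that the left integrand in \eqref{eqdef} equals
$\dv_\Sigma X + \langle \tr B,X\rangle = \dv_\Sigma(PX)$. We apply the
divergence theorem on interior subdomains whose boundaries tend to
$\partial\Sigma$ in $C^1$. Since the interior conormal of $\Sigma$ is $\nu^S$,
this gives \eqref{eqdef}, where $V$ and $\Gamma$ are the images under
$x \mapsto (x,P(x))$ of the area measures of $\Sigma$ and $\partial\Sigma$.
If several sheets pass through $(x,P)$, we average $B$ over them. Thus
\begin{equation}\label{eqsurface}
\M(V) = |\Sigma|, \qquad \M(\Gamma) = |\partial\Sigma|, \qquad
\|B\|^p_{L^p(V)} \leq 2^{p/2}\int_\Sigma |A_\Sigma|^p\,d\mu_\Sigma.
\end{equation}

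The Euler characteristic is handled by the Gauss--Bonnet formula, as in
\cite{KM24}. We include the approximation which is needed because $\Sigma$ is
only $C^1$ at the boundary.

\begin{lemma}[Gauss--Bonnet]\label{lemGB}
Let $\Sigma \in {\bf S}^2_\perp(\Omega)$ with $A_\Sigma \in L^2$, and let $\tau$
be a unit tangent of $\partial\Sigma$. Then
$$
2\pi\chi(\Sigma) = \int_\Sigma K_\Sigma\,d\mu_\Sigma
+ \int_{\partial\Sigma} h^S(\tau,\tau)\,ds,
\quad \mbox{ where } |K_\Sigma| \leq \tfrac12 |A_\Sigma|^2.
$$
\end{lemma}

\begin{proof}
The bound for $K_\Sigma$ is the Gauss equation. The level curves $\gamma_t$,
$0 \leq t \leq \ve$, of $d|_\Sigma$ foliate a $C^1$ collar $N_\ve$ of
$\partial\Sigma$, and are of class $C^2$ for $t > 0$. Differentiating $d$ twice
along $\gamma_t$, we find for the geodesic curvature $\kappa$
$$
|P\nabla d|\,\kappa = -D^2d(\tau,\tau) - \langle q,A_\Sigma(\tau,\tau)\rangle,
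\qquad q = P^\perp\nabla d.
$$
The classical formula extends to $C^2$ immersions by approximation. We apply it
to $\Sigma \setminus N_t$ and average over $t \in (0,\ve)$. As $q = 0$ on
$\partial\Sigma$ and $|Dq| \leq C(1+|A_\Sigma|)$, Poincar\'e's inequality on the
collar gives $\|q\|_{L^2(N_\ve)} \leq C\ve\,\|1+|A_\Sigma|\|_{L^2(N_\ve)}$.
Hence the term involving $q$ contributes at most
$$
\frac{C}{\ve}\int_{N_\ve} |q|\,|A_\Sigma|\,d\mu_\Sigma
\leq C\int_{N_\ve}(1+|A_\Sigma|)^2\,d\mu_\Sigma \to 0
\quad \mbox{ as } \ve \searrow 0.
$$
The other terms converge, since $K_\Sigma \in L^1$ and
$\gamma_t \to \partial\Sigma$ in $C^1$.
\end{proof}

\section{Mass and Topology Bounds}

Let $K$ be as in Theorem \ref{thmvarifold}. In this section $V$ ranges over the
varifolds in ${\bf CV}^m_\perp(\Omega)$ with support in $K \times G(m,n)$,
constants are independent of $V$, and $\|B\|_1 = \|B\|_{L^1(V)}$. Since $\phi$
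and $D_P\phi$ are bounded on $\overline\Omega \times G(m,n)$, the definition
\eqref{eqdef} gives
\begin{equation}\label{eqtest}
\Big|\int \dv_P\phi\,dV\Big| \leq C_\phi\,\|B\|_1
\quad \mbox{ whenever } \phi = 0 \mbox{ on } Z.
\end{equation}
We call a point $(x,P) \in \R^n \times G(m,n)$ {\em controlled} if there are an open
neighborhood $U$ of it and a constant $C$ such that $V(U) \leq C\|B\|_1$ for
all $V$. This holds trivially when $x \notin K$.

\begin{lemma}[sliding]\label{lemslide}
Let $v \in P$, and assume that $(x+tv,P) \notin Z$ for $0 \leq t \leq 1$.
If $(x+v,P)$ is controlled, then so is $(x,P)$.
\end{lemma}

\begin{proof}
Choose $f \in C^1(\R^n \times \R^{n\times n},[0,1])$ which equals $1$ near
$(x+v,P)$ and is supported in the $\ve$-ball around this point. Define
$$
\phi(y,Q) = v\int_0^1 f(y+tQv,Q)\,dt.
$$
If $\phi(y,Q) \neq 0$, then $|Q-P| \leq \ve$ and $y$ is within distance
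$(1+|v|)\ve$ of the segment from $x$ to $x+v$. We can therefore fix $\ve$ so
small that $\phi = 0$ on $Z$, and also that $\int f\,dV \leq C\|B\|_1$. For
$Q \in G(m,n)$ the fundamental theorem of calculus yields
$$
\dv_Q\phi(y,Q) = \int_0^1 D_yf(y+tQv,Q)\,Qv\,dt = f(y+Qv,Q) - f(y,Q).
$$
Thus by \eqref{eqtest}
$$
\int f(y+Qv,Q)\,dV(y,Q) \leq \int f\,dV + C_\phi\|B\|_1 \leq C\|B\|_1.
$$
The integrand on the left is nonnegative, and equal to $1$ near $(x,P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvarifold}]
We first show that every $(x,P) \notin Z$ is controlled. Let $L = x+P$, and let
$D$ be the component of $L \setminus Z_L$ containing $x$. By Lemma
\ref{lemslice} and the hypothesis, $D$ is not contained in $K$. So a polygon
in $D$ joins $x$ to some $y \notin K$. The point $(y,P)$ is controlled, and
we apply Lemma \ref{lemslide} to one edge after the other.

Now take $\phi = d\,\nabla d$, which vanishes on $S$. The continuous function
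$$
g(x,P) = \dv_P\phi = |P\nabla d|^2 + d\,\langle D^2d,P\rangle
$$
equals $1$ on $Z$. Hence the compact set
$E = \{(x,P) \in K \times G(m,n): g \leq \frac12\}$ consists of controlled
points, and a finite covering gives $V(E) \leq C\|B\|_1$. On $K \times G(m,n)$
we have $1 \leq 2g + C\,{\bf 1}_E$. Integrating and using \eqref{eqtest}, we obtain
$$
\M(V) \leq 2\int g\,dV + C\,V(E) \leq C\|B\|_1.
$$
Next, inserting $\phi = \nabla d$ into \eqref{eqdef} shows, for any varifold in
${\bf CV}^m_\perp(\Omega)$,
\begin{equation}\label{eqgamma}
\M(\Gamma) \leq C\big(\M(V) + \|B\|_1\big).
\end{equation}
For $M = \M(V) + \M(\Gamma)$ we conclude by H\"older's inequality that
$$
M \leq C\|B\|_1 \leq C\,M^{1-1/p}\,\|B\|_{L^p(V)},
$$
which is \eqref{eqmain}.
\end{proof}

\begin{remark}
The fields $\nabla d$ and $d\,\nabla d$ already occur in \cite{KM24}, where they
serve to prove \eqref{eqgamma} and to show that a varifold with $B = 0$ has no
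mass on $S$. Lemma \ref{lemslide} is a quantitative substitute for the
constancy and dichotomy lemmas of that paper. Integration along segments is of
course the classical device for proving Poincar\'e inequalities.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmmass}]
We may assume $A_\Sigma \in L^p$. Then \eqref{eqarea} follows from
\eqref{eqsurface} and Theorem \ref{thmvarifold} with $K = \overline\Omega$.
Lemma \ref{lemGB} gives
\begin{equation}\label{eqeuler}
2\pi|\chi(\Sigma)| \leq \frac12\int_\Sigma |A_\Sigma|^2\,d\mu_\Sigma
+ \|h^S\|_{C^0(S)}\,|\partial\Sigma|,
\end{equation}
and so \eqref{eqchi} follows from \eqref{eqarea}.

For the last assertion we take $K = \overline{U^+_\delta(S)}$, and have to check
that $K$ contains no orthogonal slice $\Delta$. Pick $x \in \partial\Delta$.
The points $x + r\nu^S(x)$, $0 < r < \varrho_S$, lie in the plane of $\Delta$,
and they belong to $\Delta$ for small $r$ by Remark \ref{rmkslice}. As the normal
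parametrization is injective on $S \times [0,\varrho_S)$, they avoid
$S \supset \partial\Delta$, so all of them belong to $\Delta$. For the same
reason those with $r > \delta$ are not in $K$.
\end{proof}

\section{The Case of Zero Curvature}

The following is the structure theorem of \cite[Section 3]{KM24}. As in that
paper we disintegrate over affine planes, but treating $V$ and $\Gamma$
together removes the case distinctions at the boundary.

\begin{theorem}[Zero Curvature]\label{thmzero}
Let $V \in {\bf CV}^m_\perp(\Omega)$ with $B = 0$. There are a finite measure
$\beta$ on the space of affine $m$-planes and numbers $\theta_\Delta \geq 0$ such
that for continuous $f$
\begin{eqnarray*}
\int f\,dV & = & \int \sum_{\Delta \subset L} \theta_\Delta
\int_\Delta f(x,P_L)\,d{\cal H}^m(x)\,d\beta(L),\\
\int f\,d\Gamma & = & \int \sum_{\Delta \subset L} \theta_\Delta
\int_{\partial\Delta} f(x,P_L)\,d{\cal H}^{m-1}(x)\,d\beta(L).
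\end{eqnarray*}
Here $P_L \in G(m,n)$ is parallel to $L$, and the sums run over the orthogonal
slices in $L$.
\end{theorem}

\begin{proof}
The fibers of $\pi(x,P) = (P^\perp x,P)$ are the sets $L \times \{P_L\}$, which
we identify with $L$. Put $\beta = \pi_\ast(V+\Gamma)$. By the disintegration
theorem \cite[Theorem 5.3.1]{AGS05}, a finite Borel measure on a compact
metric space is the integral, with respect to its image under $\pi$, of probability
measures on the fibers. Applying this to $V+\Gamma$ and multiplying by the
densities of $V$ and $\Gamma$, we get $V = \int V_L\,d\beta$ and
$\Gamma = \int \Gamma_L\,d\beta$, with finite measures $V_L$ on
$\overline\Omega \cap L$ and $\Gamma_L$ on $Z_L$.

Test \eqref{eqdef} with $\phi = \psi(P^\perp x,P)\,X(x)$. The scalar factor is
constant along $P$, and so commutes with $\dv_P$. Letting $\psi$ be arbitrary and
$X$ run through a countable dense set, we find for $\beta$-a.e.\ $L$
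$$
\nabla V_L = \nu^S\,\Gamma_L \quad \mbox{ as distributions on } L.
$$
The mollifications of $V_L$ are thus bounded in $W^{1,1}$, so $V_L$ has a density
$\theta \in L^1(L)$ by Rellich's theorem. On each component of $L \setminus Z_L$
this density is constant, and it is zero unless the component lies in
$\overline\Omega$. Lemma \ref{lemslice} and Remark \ref{rmkslice} now yield
$\theta = \sum_\Delta \theta_\Delta {\bf 1}_\Delta$ almost everywhere. Taking the
gradient gives
$\Gamma_L = \sum_\Delta \theta_\Delta\,{\cal H}^{m-1}\llcorner\partial\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdisk}]
Here we follow \cite{KM24}. By \eqref{eqgamma} and \eqref{eqeuler} it is enough
to estimate $|\Sigma|$. If this is impossible, there are $\Sigma_k$ with
$\int|A_{\Sigma_k}|^2 + \chi(\Sigma_k)^+ < |\Sigma_k|/k$. Divide the associated
measures by $|\Sigma_k|$, obtaining $V_k$, $\Gamma_k$ with $\M(V_k) = 1$ and
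$\|B_k\|_{L^1(V_k)} \to 0$. By \eqref{eqgamma} a subsequence converges to a pair
$V,\Gamma$, which satisfies \eqref{eqdef} with $B = 0$ and has $\M(V) = 1$.

On $Z$ define $h(x,P) = h^S(x)(\tau,\tau)$, where $\tau$ is a unit vector in
$P \cap T_xS$. Lemma \ref{lemGB} gives $\int h\,d\Gamma_k \leq 2\pi/k$, hence
$\int h\,d\Gamma \leq 0$. It also shows that $h$ has integral $2\pi$ over the
boundary of each orthogonal slice, these being disks. Since $V \neq 0$, Theorem
\ref{thmzero} implies $\int h\,d\Gamma > 0$, a contradiction.
\end{proof}

\section{Minimizers with Orthogonal Boundary}

Let $m = 2$. As in \cite{KM24}, a minimizing sequence is kept from disappearing
by comparison with the energy $8\pi$ of a half sphere. There the lower bound is
obtained by reflecting the varifold across $S$ and computing the curvature of
the result. We reflect only one point, namely the pole of the vector field in
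Simon's monotonicity formula \cite{Sim93}. This idea comes from Gr\"uter and
Jost \cite{GJ86} and from Volkmann \cite{Vol16}, who used two poles when
$\Omega$ is a ball.

\begin{lemma}[lower bound]\label{lemlower}
Every nonzero, integer rectifiable $V \in {\bf CV}^2_\perp(\Omega)$ satisfies
$\|B\|^2_{L^2(V)} + C(\Omega)\,\M(\Gamma) \geq 8\pi$.
\end{lemma}

\begin{proof}
We start with identities going back to \cite{Hut86}. Test \eqref{eqdef} with
$\psi(x,P)F(P)e_i$, where $F$ is an entry of $P - P^{\rm T}$ or $P^2 - P$. As $F$
vanishes on $G(2,n)$ and $\psi$ is arbitrary, we get $DF(P)[B_i] = 0$ almost
everywhere. So each $B(v,\cdot)$ is symmetric and maps $P$ to $P^\perp$ and $P^\perp$
to $P$. For $H = P^\perp\tr B$ and an orthonormal basis $\tau_1,\tau_2$ of $P$,
it follows that
$$
H = \sum_\alpha B(\tau_\alpha,\tau_\alpha), \qquad
|H|^2 \leq 2\sum_\alpha |B(\tau_\alpha,\tau_\alpha)|^2 \leq |B|^2.
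$$
Subtracting the identities \eqref{eqdef} for $\phi = PX(x)$ and $\phi = X(x)$
gives $\int\langle P\tr B,X\rangle\,dV = 0$. Therefore
\begin{equation}\label{eqfirst}
\int \big(\dv_PX + \langle H,X\rangle\big)\,dV = -\int\langle\nu^S,X\rangle\,d\Gamma.
\end{equation}
For $a \in \R^n$ and $\sigma > 0$ put $N_a = |x-a|^2 + \sigma^2$ and
$X_a = (x-a)/N_a$. Then
\begin{equation}\label{eqpole}
\dv_PX_a + \langle H,X_a\rangle
= \frac{2\sigma^2}{N_a^2} + 2|P^\perp X_a|^2 + \langle H,P^\perp X_a\rangle
\geq \frac{2\sigma^2}{N_a^2} - \frac{|B|^2}{8}.
\end{equation}

Choose $a \in \overline\Omega$ at which the weight measure of $V$ has density at
least one. We claim that there is a point $b$ with
$|\langle\nu^S,X_a+X_b\rangle| \leq C(\Omega)$ on $S$, for all $\sigma$. Write
$a = y + t\nu^S(y)$ with $y \in S$ and $t = \dist(a,S)$, and let
$t_0 = t_0(\Omega) > 0$ be small. If $t > t_0$ we take $b = a$. Otherwise we take
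$b = y - t\nu^S(y)$. For $x \in S$ and $s = |x-y|$, the quantities
$\langle\nu^S(x),x-y\rangle$, $\langle\nu^S(y),x-y\rangle$ and
$1 - \langle\nu^S(x),\nu^S(y)\rangle$ are $O(s^2)$, because $S$ is $C^2$. Hence
$$
\langle\nu^S(x),x-a\rangle = -t + O(s^2), \qquad
\langle\nu^S(x),x-b\rangle = t + O(s^2),
$$
$$
|N_a-N_b| \leq Cts^2, \qquad N_a,\,N_b \geq \tfrac12(s^2+t^2).
$$
This proves the claim, since
$|\langle\nu^S,X_a+X_b\rangle| \leq t\,|N_a-N_b|/(N_aN_b) + C \leq C$.

Now \eqref{eqfirst} with $X = X_a + X_b$ and \eqref{eqpole} yield
$$
\int\frac{2\sigma^2}{N_a^2}\,dV \leq \frac14\,\|B\|^2_{L^2(V)} + C\,\M(\Gamma).
$$
By the layer cake formula and Fatou's lemma, the lower limit of the left side as
$\sigma \searrow 0$ is at least $\int_{\R^2} 2(1+|z|^2)^{-2}\,dz = 2\pi$.
\end{proof}

The competitors are the small half spheres of \cite{KM24}. We compute their
energy from Lemma \ref{lemGB}, instead of varying the Willmore functional.

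\begin{lemma}[comparison]\label{lemcomp}
If $\Omega$ is of class $C^3$, then some $\Sigma \in {\bf S}^2_\perp(\Omega)$ has
$2\int_\Sigma|A_\Sigma|^2\,d\mu_\Sigma < 8\pi$.
\end{lemma}

\begin{proof}
Where $S$ touches a circumscribed sphere, $h^S$ is positive definite. Move such a
point to the origin, with $\nu^S(0) = e_n$, and write $S$ locally as the graph of
a function $u$. The map $F(z,t) = (z,u(z)) + t\,\nu^S(z,u(z))$ is $C^2$, with
$F(0) = 0$ and $DF(0) = {\rm Id}$. Let ${\mathbb S}^2_+$ be the unit half sphere
in $\R^2 \times \{0\} \times [0,\infty)$, and put
$\Sigma_\lambda = F(\lambda{\mathbb S}^2_+)$ for small $\lambda > 0$. Since
$\partial_tF = \nu^S$, we have $\Sigma_\lambda \in {\bf S}^2_\perp(\Omega)$.

As $\lambda^{-1}F(\lambda\,\cdot) = {\rm id} + O(\lambda)$ in $C^2$, the scale
invariant integral of the tracefree part $|A^\circ|^2$ is $O(\lambda^2)$, while
$\int_{\partial\Sigma_\lambda}h^S(\tau,\tau)\,ds \geq c\lambda$ with $c > 0$.
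From $|A|^2 = 2|A^\circ|^2 + 2K_{\Sigma_\lambda}$ and Lemma \ref{lemGB} we
obtain, for small $\lambda$,
$$
\int_{\Sigma_\lambda}|A|^2\,d\mu \leq C\lambda^2 + 4\pi - 2c\lambda < 4\pi. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexist}]
An orthogonal $2$-slice has energy zero, so we may assume that there is none.
Let $V_k$ be a minimizing sequence. By Theorem \ref{thmvarifold} the masses are
bounded, so that $V_k \to V$ and $\Gamma_k \to \Gamma$ for a subsequence. We use
two standard compactness results.
\begin{itemize}
\item If $V_k \to V$ and $\|B_k\|_{L^2(V_k)}$ is bounded, then a subsequence of
the measures $B_kV_k$ converges weakly to $BV$, where
$\|B\|_{L^2(V)} \leq \liminf\|B_k\|_{L^2(V_k)}$ \cite[Theorem 4.4.2]{Hut86}.
\item A limit of integer rectifiable varifolds with uniformly bounded masses and
first variations is integer rectifiable \cite[Theorem 6.4]{All72}.
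\end{itemize}
The first lets us pass to the limit in \eqref{eqdef}, and the second applies by
\eqref{eqfirst}. So $V$ is a minimizer unless $V = 0$. In that case $\Gamma = 0$
by \eqref{eqgamma}, hence $\M(\Gamma_k) \to 0$, and the infimum is at least
$8\pi$ by Lemma \ref{lemlower}. This contradicts Lemma \ref{lemcomp} and
\eqref{eqsurface}.
\end{proof}

\begin{thebibliography}{AGS05}

\bibitem[All72]{All72} W.~K. Allard, On the first variation of a varifold,
Ann. of Math. 95 (1972), 417--491.

\bibitem[AGS05]{AGS05} L. Ambrosio, N. Gigli, G. Savar\'e, Gradient Flows in
Metric Spaces and in the Space of Probability Measures, Birkh\"auser, 2005.

\bibitem[BK19]{BK19} V. Bangert, E. Kuwert, An area bound for surfaces in
Riemannian manifolds, arXiv:1907.03457.

\bibitem[GJ86]{GJ86} M. Gr\"uter, J. Jost, Allard type regularity results for
varifolds with free boundaries, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 13 (1986),
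129--169.

\bibitem[Hut86]{Hut86} J.~E. Hutchinson, Second fundamental form for varifolds and
the existence of surfaces minimising curvature, Indiana Univ. Math. J. 35 (1986),
45--71.

\bibitem[KM24]{KM24} E. Kuwert, M. M\"uller, Curvature varifolds with orthogonal
boundary, J. London Math. Soc. 110 (2024), e12976. Numbering refers to
arXiv:2203.08045.

\bibitem[KZ26]{KZ26} E. Kuwert, X. Zhang, Curvature varifolds with given oriented
boundary, arXiv:2611.32962.

\bibitem[Man96]{Man96} C. Mantegazza, Curvature varifolds with boundary,
J. Differential Geom. 43 (1996), 807--843.

\bibitem[Mon14]{Mon14} A. Mondino, Existence of integral $m$-varifolds minimizing
$\int|A|^p$ and $\int|H|^p$, $p>m$, in Riemannian manifolds, Calc. Var. Partial
Differential Equations 49 (2014), 431--470.

\bibitem[Sim93]{Sim93} L. Simon, Existence of surfaces minimizing the Willmore
functional, Comm. Anal. Geom. 1 (1993), 281--326.

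\bibitem[Vol16]{Vol16} A. Volkmann, A monotonicity formula for free boundary
surfaces with respect to the unit ball, Comm. Anal. Geom. 24 (2016), 195--221.

\bibitem[Whi09]{Whi09} B. White, Which ambient spaces admit isoperimetric
inequalities for submanifolds?, J. Differential Geom. 83 (2009), 213--228.

\end{thebibliography}

\end{document}
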